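\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\cA{{\mathcal A}}
\def\cN{{\mathcal N}}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiter\avg{\langle}{\rangle}

\title{Duality for outer $L^p_\mu(\ell^r)$ spaces via majorants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Fraccaroli's theorem that the outer $L^p_\mu(\ell^r)$ spaces on finite sets are uniformly normable and satisfy K\"othe duality for $1<p\le\infty$, $1\le r<\infty$ or $p=r\in\{1,\infty\}$. We replace the recursive greedy decomposition by a pointwise majorant of the local averages, and one distributional inequality shows that every nearly optimal majorant produces a dual function. The argument does not use finiteness. Together with the maximal theorem, it also gives the duality in the upper half space for $1\le p,r\le\infty$ and the equivalence with tent spaces.
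\end{abstract}

\maketitle

\section{Introduction}

The outer $L^p$ quasi-norms of Do and Thiele \cite{DT} record how large a set must be removed to make all local averages of a function small. Neither normability nor duality is visible from this definition. For $L^r$ averages, both were established by Fraccaroli \cite{F1}. Our purpose is to give a simpler proof.

A \emph{setting} $(X,\mu,\omega)$ is a measure space $(X,\omega)$ with an outer measure $\mu$ that is positive on nonempty sets, such that $X$ is a countable union of measurable sets of finite outer measure. Sets and functions are measurable, and functions take values in $[0,\infty]$. Signed or complex functions are handled through their absolute values. In a \emph{finite setting}, $X$ is a finite set and $\omega$ is a strictly positive weight. The conditions on $\mu$ then say that points of outer measure $0$ or $\infty$ have been discarded, as in \cite[Section 2]{F1}.

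We call $A\subseteq X$ a \emph{test set} if $0<\mu(A)<\infty$. For $0<p<\infty$ and $0<r\le\infty$, the size, the super level measure and the outer quasi-norms are
\begin{gather*}
\ell^r(f)(A)=\mu(A)^{-1/r}\norm{f1_A}_{L^r(\omega)},\qquad
\norm{f}_{L^\infty(\ell^r)}=\sup_{A\text{ test set}}\ell^r(f)(A),\\
\mu(\ell^r(f)>\lambda)=\inf\{\mu(E)\colon \norm{f1_{E^c}}_{L^\infty(\ell^r)}\le\lambda\},\\
\norm{f}_{L^p(\ell^r)}^p=\int_0^\infty p\lambda^{p-1}\mu(\ell^r(f)>\lambda)\,d\lambda .
\end{gather*}
For $1\le p,r\le\infty$, with primes denoting conjugate exponents, put
\[
\cN_{p,r}(f)=\sup\Big\{\int_X fg\,d\omega\colon \norm{g}_{L^{p'}(\ell^{r'})}=1\Big\}.
\]
Unless we say otherwise, the constants in $\lesssim$ and $\approx$ depend only on the exponents. The main result is \cite[Theorem 1.1]{F1}.

\begin{theorem}[Fraccaroli]\label{thm:finite}
The following hold uniformly over all finite settings.
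\begin{enumerate}[(i)]
\item If $0<p\le\infty$ and $f\in L^p(\ell^p)$, then $\norm{f}_{L^p(\ell^p)}\approx\norm{f}_{L^p(\omega)}$.
\item If $1<p\le\infty$, $1\le r<\infty$ or $p=r\in\{1,\infty\}$, and $f\in L^p(\ell^r)$, then
\[
\norm{f}_{L^p(\ell^r)}\approx\cN_{p,r}(f).
\]
\item For the exponents in (ii) and any sequence $(f_n)$ in $L^p(\ell^r)$,
\[
\norm[\Big]{\sum_n f_n}_{L^p(\ell^r)}\lesssim\sum_n\norm{f_n}_{L^p(\ell^r)}.
\]
\end{enumerate}
For these exponents, $L^p(\ell^r)$ is thus a Banach space under the equivalent norm $\cN_{p,r}$, and is the K\"othe dual of $L^{p'}(\ell^{r'})$.
\end{theorem}

The proof in \cite{F1} rests on a greedy decomposition of $f$, which is also the starting point of \cite{F2}. Sets are selected by a recursion over the levels $2^k$, each choice depending on all the earlier ones. The selected sets are then compared in both directions with the super level measures, and a dual function is assembled from the pieces.

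We need no such decomposition. Call $h\colon X\to[0,\infty)$ an \emph{$r$-majorant} of $f$ if
\begin{equation}\label{eq:majorant}
\ell^r(f)(A)\le\sup_A h\qquad\text{for every test set }A.
\end{equation}
Almost by definition, $\norm{f}_{L^p(\ell^r)}$ is comparable to the infimum of the Choquet $L^p$ quasi-norms of the majorants. The main observation is that, for $0<p,r<\infty$, \emph{every} majorant that attains this infimum up to a fixed factor satisfies
\begin{equation}\label{eq:key}
\norm{f}_{L^p(\ell^r)}^p\approx\int_X f^rh^{p-r}\,d\omega .
\end{equation}
For $p=r$ this is (i). For $1<p<\infty$ it exhibits $g=f^{r-1}h^{p-r}$ as a dual function for (ii).

Several ingredients have precedents. The upper bound for the integral in \eqref{eq:key} adapts the argument of \cite[Proposition 3.6]{DT}, and the outer H\"older inequality, which we reprove, is due to Do and Thiele as well. Our $g$ has the same form as Fraccaroli's dual function, with $h$ in place of the greedy level. The lower bound for the integral uses an exhaustion at a single level, a device found in \cite{F1,F3}, followed by an absorption in the manner of the good-$\lambda$ method \cite{BG}. It is this absorption that removes the recursion and the need to show that selected sets are optimal.

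The same proof applies to the \emph{upper half space} $X=\R^d\times(0,\infty)$ with $d\omega=dy\,dt/t$. The box over an open dyadic cube $Q$ of side length $s_Q$ is $Q\times(0,s_Q)$, and $\mu(A)$ is the infimum of $\sum_i\abs{Q_i}$ over the families of dyadic cubes whose boxes cover $A$. The disjoint cells $W_Q=Q\times(s_Q/2,s_Q)$ cover $X$ up to an $\omega$-null set. We delete this null set, which changes none of the quasi-norms, and obtain a setting in the above sense. The next result is \cite[Theorem 1.2]{F1}, proved there by a second decomposition involving a double recursion and a Carleson packing condition.

\begin{theorem}[Fraccaroli]\label{thm:half}
In the upper half space, (i) holds for $0<p\le\infty$, and all the other conclusions of Theorem \ref{thm:finite} hold for $1\le p,r\le\infty$.
\end{theorem}

On the way we recover \cite[Theorem 1.3]{F1}, which concerns the tent spaces of Coifman, Meyer and Stein \cite{CMS}. For $p<\infty$, $\norm{f}_{T^p_r}$ is the $L^p(\R^d)$ quasi-norm of
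\[
x\mapsto\norm{f}_{L^r(\{(y,t)\colon\abs{x-y}<t\},\ dy\,dt/t^{d+1})}.
\]
For $p=\infty$ we use the customary normalization
\[
\norm{f}_{T^\infty_r}=\sup_{x,s}s^{-d/r}\norm{f1_{T(x,s)}}_{L^r(\omega)},\qquad T(x,s)=\{(y,t)\colon\abs{x-y}<s-t\}.
\]

\begin{theorem}[Fraccaroli]\label{thm:tent}
For $0<p,r\le\infty$ we have $L^p(\ell^r)=T^p_r$, and the quasi-norms are equivalent with constants depending on $p,r,d$.
\end{theorem}

\subsection*{Guide to the paper}
Section 2 contains three lemmas on majorants, and Section 3 deduces Theorem \ref{thm:finite}. These two sections use only elementary measure theory. Sections 4 and 5 prove Theorems \ref{thm:tent} and \ref{thm:half}, with the maximal theorem as the only further tool. The embedding theorems in the second part of \cite{F1} are not considered here.

\section{Majorants for outer $L^p(\ell^r)$ spaces}

This section works in an arbitrary setting. We first express the outer quasi-norm through majorants, and then prove the two halves of \eqref{eq:key}. The Choquet quasi-norm is defined by
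\[
\norm{h}_{L^p(\mu)}^p=\int_0^\infty p\lambda^{p-1}\mu(\{h>\lambda\})\,d\lambda .
\]
We use freely that $\int_0^\infty p\lambda^{p-1}m(\lambda)\,d\lambda\approx\sum_{k\in\Z}2^{kp}m(2^k)$ for nonincreasing $m\ge0$.

Since $\mu$ is monotone, $\norm{f1_D}_{L^\infty(\ell^r)}$ is the supremum of $\ell^r(f)(A)$ over the test sets $A\subseteq D$. So \eqref{eq:majorant} is equivalent to
\begin{equation}\label{eq:levels}
\norm{f1_{\{h\le\lambda\}}}_{L^\infty(\ell^r)}\le\lambda\qquad\text{for every }\lambda>0.
\end{equation}
In particular $f=0$ almost everywhere on $\{h=0\}$. On this set, products containing a power of $h$ are defined to be $0$.

\begin{lemma}\label{lem:exist}
Let $0<p<\infty$ and $0<r\le\infty$. Every $r$-majorant $h$ of $f$ satisfies $\norm{f}_{L^p(\ell^r)}\le\norm{h}_{L^p(\mu)}$. If $\norm{f}_{L^p(\ell^r)}\le1$, there is one with $\norm{h}_{L^p(\mu)}\lesssim1$.
\end{lemma}

\begin{proof}
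The first claim follows from \eqref{eq:levels}. For the second, the definition of the quasi-norm provides sets $E_k$, $k\in\Z$, with
\[
\norm{f1_{E_k^c}}_{L^\infty(\ell^r)}\le2^k,\qquad\sum_k2^{kp}\mu(E_k)\lesssim1.
\]
Let $h=\sup_k2^{k+1}1_{E_k}$. Subadditivity gives $\norm{h}_{L^p(\mu)}^p\le\sum_k2^{(k+1)p}\mu(E_k)\lesssim1$. In particular $\{h=\infty\}$ has outer measure zero and is empty. If $2^k\le\lambda<2^{k+1}$, then $\{h\le\lambda\}\subseteq E_k^c$, which gives \eqref{eq:levels}.
\end{proof}

\begin{lemma}\label{lem:upper}
Let $0<r,s<\infty$ and let $h$ be an $r$-majorant of $f$. For every $A\subseteq X$,
\[
\int_Af^rh^{s-r}\,d\omega\lesssim\norm{h1_A}_{L^s(\mu)}^s .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:majorant}, the integral over $A\cap\{2^k<h\le2^{k+1}\}$ is at most a constant times $2^{ks}\mu(A\cap\{h>2^k\})$. Sum over $k\in\Z$.
\end{proof}

\begin{lemma}\label{lem:lower}
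Let $0<p,r<\infty$ and $M\ge1$. If $\norm{f}_{L^p(\ell^r)}=1$ and $h$ is an $r$-majorant of $f$ with $\norm{h}_{L^p(\mu)}\le M$, then
\[
\int_Xf^rh^{p-r}\,d\omega\ge c(p,r,M)>0 .
\]
\end{lemma}

\begin{proof}
Write $d\nu=f^r\,d\omega$. We claim that for $K>1$ and $\lambda>0$,
\begin{equation}\label{eq:goodlambda}
\mu(\ell^r(f)>2^{1/r}\lambda)\le\mu(\{h>K\lambda\})+\lambda^{-r}\nu(\{\lambda<h\le K\lambda\}).
\end{equation}
The set $D=\{\lambda<h\le K\lambda\}$ has finite outer measure, so $\nu(D)<\infty$ by \eqref{eq:majorant}. Take a maximal family of disjoint sets $B\subseteq D$ with $\nu(B)>\lambda^r\mu(B)$. It is countable because $\nu(D)<\infty$, so its union $U$ satisfies $\mu(U)\le\lambda^{-r}\nu(D)$. If a test set $A$ avoids $\{h>K\lambda\}\cup U$, then
\[
\nu(A)=\nu(A\cap\{h\le\lambda\})+\nu(A\cap D)\le2\lambda^r\mu(A),
\]
by \eqref{eq:majorant} for the first term and by maximality for the second. This proves \eqref{eq:goodlambda}.

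Integrating \eqref{eq:goodlambda} against $p\lambda^{p-1}d\lambda$ gives
\[
2^{-p/r}\le K^{-p}M^p+\Big(\int_{1/K}^1p\tau^{p-r-1}\,d\tau\Big)\int_Xh^{p-r}\,d\nu .
\]
Choose $K$ so that $K^{-p}M^p$ is half of the left side.
\end{proof}

\section{Equivalence with norms}

We now prove Theorem \ref{thm:finite}. Its main part is stated for arbitrary settings, so that nothing has to be repeated in the upper half space.

\begin{proposition}\label{prop:general}
In every setting, the following hold for $f\in L^p(\ell^r)$.
\begin{enumerate}[(a)]
\item If $0<p=r\le\infty$, then $\norm{f}_{L^p(\ell^p)}\approx\norm{f}_{L^p(\omega)}$.
\item If $1\le p,r\le\infty$ and $g\in L^{p'}(\ell^{r'})$, then $\int_Xfg\,d\omega\lesssim\norm{f}_{L^p(\ell^r)}\norm{g}_{L^{p'}(\ell^{r'})}$.
\item If $1<p\le\infty$ and $1\le r<\infty$, then $\norm{f}_{L^p(\ell^r)}\lesssim\cN_{p,r}(f)$.
\end{enumerate}
\end{proposition}

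\begin{proof}
By homogeneity we take $\norm{f}_{L^p(\ell^r)}\le1$ when bounding an integral from above, and $\norm{f}_{L^p(\ell^r)}=1$ when bounding one from below. For $p<\infty$, let $h$ be an $r$-majorant of $f$ with $\norm{h}_{L^p(\mu)}\lesssim1$.

(a) The case $p=\infty$ is immediate. For $p<\infty$, Lemma \ref{lem:upper} with $s=r$ gives $\int f^p\,d\omega\lesssim1$, and Lemma \ref{lem:lower} gives $\int f^p\,d\omega\gtrsim1$.

(b) By symmetry assume $p<\infty$, and let $\norm{g}_{L^{p'}(\ell^{r'})}\le1$. The classical H\"older inequality gives
\[
\ell^1(fg)(A)\le\ell^r(f)(A)\,\ell^{r'}(g)(A).
\]
If $p=1$, it follows that $H=h$ is a $1$-majorant of $fg$. If $p>1$, take an $r'$-majorant $\tilde h$ of $g$ with $\norm{\tilde h}_{L^{p'}(\mu)}\lesssim1$. Since $ab\le\max(a^p,b^{p'})$, the function $H=\max(h^p,\tilde h^{p'})$ is a $1$-majorant of $fg$. In both cases, Lemma \ref{lem:upper} and the subadditivity of $\mu$ give $\int fg\,d\omega\lesssim\norm{H}_{L^1(\mu)}\lesssim1$.

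(c) It suffices to find $g$ with
\begin{equation}\label{eq:goal}
\norm{g}_{L^{p'}(\ell^{r'})}\lesssim1,\qquad\int_Xfg\,d\omega\gtrsim1 .
\end{equation}
Such a $g$ has nonzero quasi-norm by (b), so it can be normalized.

\textbf{Case I: $p<\infty$.} Let $g=f^{r-1}h^{p-r}$. The second bound in \eqref{eq:goal} is Lemma \ref{lem:lower}. Since $\norm{h^{p-1}}_{L^{p'}(\mu)}^{p'}=\norm{h}_{L^p(\mu)}^p$, the first follows from Lemma \ref{lem:exist} once we show that a constant multiple of $h^{p-1}$ is an $r'$-majorant of $g$. For $r=1$ this is clear, as $g=h^{p-1}$. For $r>1$, put $s=(p-1)r'>0$. Then $g^{r'}=f^rh^{s-r}$, and Lemma \ref{lem:upper} gives, for every test set $A$,
\[
\int_Ag^{r'}\,d\omega\lesssim\norm{h1_A}_{L^s(\mu)}^s\le\mu(A)\big(\sup_Ah^{p-1}\big)^{r'} .
\]

\textbf{Case II: $p=\infty$.} Choose a test set $E$ with $\ell^r(f)(E)\ge1/2$, and let $g=\mu(E)^{-1}f^{r-1}1_E$. Then $\int fg\,d\omega\ge2^{-r}$. Since $\ell^{r'}(f^{r-1})(A)\le1$ for every test set $A$, the function $\mu(E)^{-1}1_E$ is an $r'$-majorant of $g$. Hence $\norm{g}_{L^1(\ell^{r'})}\le1$.
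\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
In a finite setting, every finite-valued function has finite quasi-norms. Property (i) is (a). Property (ii) is (b) and (c), except for $p=r\in\{1,\infty\}$, where (i) reduces it to the duality between $L^1(\omega)$ and $L^\infty(\omega)$. The functional $\cN_{p,r}$ is a countably subadditive norm, and it is finite exactly on the finite-valued functions. So (ii) implies (iii) and the last assertion.
\end{proof}

\section{Equivalence with tent spaces}

From now on $X$ is the upper half space. We first identify $\mu$ with the Lebesgue measure of a shadow on $\R^d$. We then build a majorant from the area function and deduce Theorem \ref{thm:tent}.

For $z=(y,t)\in W_Q$ write $Q_z=Q$. We treat two choices of a base $B_z\subseteq\R^d$ together:
\[
B_z=Q_z\quad\text{(dyadic)},\qquad\qquad B_z=\{x\colon\abs{x-y}<t\}\quad\text{(Euclidean)}.
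\]
Constants may depend on $d$ for the Euclidean choice only. Define
\begin{gather*}
\Gamma(x)=\{z\in X\colon x\in B_z\},\qquad A^*=\bigcup_{z\in A}B_z,\qquad h^*(x)=\sup_{\Gamma(x)}h,\\
\cA_rf(x)=\norm{f}_{L^r(\Gamma(x),\,d\omega(z)/\abs{B_z})},\qquad\avg{\phi}(z)=\frac1{\abs{B_z}}\int_{B_z}\phi\,dx .
\end{gather*}
For $r<\infty$ and $\phi\ge0$, Fubini's theorem gives
\begin{equation}\label{eq:fubini}
\int_{\R^d}(\cA_rf)^r\phi\,dx=\int_Xf^r\avg{\phi}\,d\omega .
\end{equation}
The maximal theorem states that, for $1<q<\infty$, the uncentred Hardy--Littlewood maximal operator and the dyadic maximal operator are bounded on $L^q(\R^d)$, the latter with norm at most $q'$.

\begin{lemma}\label{lem:shadow}
We have $\mu(A)\approx\abs{A^*}$ for every $A\subseteq X$, with equality for the dyadic choice. Consequently, for $0<p<\infty$ and $1<q<\infty$,
\[
\norm{h}_{L^p(\mu)}\approx\norm{h^*}_{L^p(\R^d)},\qquad\norm{\avg{\phi}}_{L^q(\mu)}\lesssim\norm{\phi}_{L^q(\R^d)} .
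\]
\end{lemma}

\begin{proof}
A point $z$ lies in the box over $Q$ exactly when $Q_z\subseteq Q$. If the cubes $Q_z$, $z\in A$, have unbounded side lengths, then $\mu(A)=\abs{A^*}=\infty$. Otherwise, let $Q_i$ be the maximal ones. They are disjoint, their boxes cover $A$, and the bases of any cover of $A$ by boxes cover them. Thus $\mu(A)=\sum_i\abs{Q_i}$, which is the dyadic claim. The Euclidean claim follows from $B_z\subseteq3Q_z$ and $\abs{B_z\cap Q_z}\gtrsim\abs{Q_z}$.

For the consequences, note that $\{h^*>\lambda\}=\{h>\lambda\}^*$, and that $\avg{\phi}^*$ is bounded by the corresponding maximal function of $\phi$.
\end{proof}

The next lemma is the factorization of Cohn and Verbitsky \cite{CV}, and the idea of averaging a small power of the area function is theirs.

\begin{lemma}\label{lem:factor}
Let $0<p,r<\infty$ and $\norm{\cA_rf}_{L^p(\R^d)}\le1$. Then $f$ has an $r$-majorant $h>0$ with $\norm{h}_{L^p(\mu)}\lesssim1$ and $\norm{f/h}_{L^\infty(\ell^r)}\le1$.
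\end{lemma}

\begin{proof}
Choose $a\colon\R^d\to(0,\infty)$ with $a\ge\cA_rf$ almost everywhere and $\norm{a}_{L^p(\R^d)}\le2$. Let $h=\avg{a^{p/2}}^{2/p}$. Lemma \ref{lem:shadow} with $q=2$ gives $\norm{h}_{L^p(\mu)}\lesssim1$. Jensen's inequality gives $h^{-r}\le\avg{a^{-r}}$, so by \eqref{eq:fubini},
\[
\int_A(f/h)^r\,d\omega\le\int_Xf^r\avg{a^{-r}1_{A^*}}\,d\omega=\int_{A^*}(\cA_rf/a)^r\,dx\le\abs{A^*}\lesssim\mu(A).
\]
After multiplying $h$ by a constant we have $\norm{f/h}_{L^\infty(\ell^r)}\le1$, and this implies \eqref{eq:majorant}.
\end{proof}

\begin{proposition}\label{prop:area}
For $0<p<\infty$, $0<r\le\infty$ and every $f$,
\[
\norm{f}_{L^p(\ell^r)}\approx\norm{\cA_rf}_{L^p(\R^d)} .
\]
\end{proposition}

\begin{proof}
For $r<\infty$, the bound $\lesssim$ follows from Lemmas \ref{lem:factor} and \ref{lem:exist}. In the first two cases below we prove the converse. There we assume $\norm{f}_{L^p(\ell^r)}\le1$ and take an $r$-majorant $h$ with $\norm{h}_{L^p(\mu)}\lesssim1$.

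\textbf{Case I: $p\le r<\infty$.} Let $F=f^rh^{p-r}$. Then $(\cA_rf)^r\le(h^*)^{r-p}\cA_1F$, so Young's inequality gives $(\cA_rf)^p\le(h^*)^p+\cA_1F$. The first term has integral $\lesssim1$ by Lemma \ref{lem:shadow}. So does the second, by \eqref{eq:fubini} and Lemma \ref{lem:upper}.

\textbf{Case II: $r<p$.} Let $q=p/r$ and $\norm{\phi}_{L^{q'}(\R^d)}\le1$. The function $h^r$ is a $1$-majorant of $f^r$, and $\avg{\phi}$ is an $\infty$-majorant of itself. By \eqref{eq:fubini}, Proposition \ref{prop:general}(b) and Lemmas \ref{lem:exist} and \ref{lem:shadow},
\[
\int_{\R^d}(\cA_rf)^r\phi\,dx\lesssim\norm{h^r}_{L^q(\mu)}\norm{\avg{\phi}}_{L^{q'}(\mu)}\lesssim1 .
\]
Take the supremum over $\phi$.

\textbf{Case III: $r=\infty$.} Fix $\lambda>0$ and let $O=\{\cA_\infty f>\lambda\}$. If $f\le\lambda$ almost everywhere outside a set $E$, then $O\subseteq E^*$. Conversely, let $E=X\setminus\bigcup_{x\notin O}\Gamma(x)$, so that $E^*\subseteq O$. The cones in this union are open, so countably many of them cover it. Hence $f\le\lambda$ almost everywhere outside $E$. Lemma \ref{lem:shadow} now gives $\mu(\ell^\infty(f)>\lambda)\approx\abs{O}$, and we integrate in $\lambda$.
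\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tent}]
For $p<\infty$ this is Proposition \ref{prop:area} with the Euclidean choice. For $p=r=\infty$ both quasi-norms are the essential supremum. Let $r<p=\infty$. Lemma \ref{lem:shadow} gives $\mu(T(x,s))\lesssim s^d$, so $\norm{f}_{T^\infty_r}\lesssim\norm{f}_{L^\infty(\ell^r)}$. Conversely, the box over $Q$ lies in a tent $T(x,s)$ with $s^d\approx\abs{Q}$. Summing over a cover of $A$ by boxes gives $\int_Af^r\,d\omega\lesssim\norm{f}_{T^\infty_r}^r\,\mu(A)$.
\end{proof}

\section{Endpoints in the upper half space}

It remains to supply dual functions for $p=1$ and for $r=\infty$, and to pass to functions not known in advance to lie in $L^p(\ell^r)$. We use the dyadic choice, so no constant depends on $d$. The treatment of $r=\infty$ is the usual linearization of a dyadic maximal function; compare \cite{HR}.

\begin{proof}[Proof of Theorem \ref{thm:half}]
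By Proposition \ref{prop:general}, properties (i) and (ii) follow once we achieve \eqref{eq:goal} for $\norm{f}_{L^p(\ell^r)}=1$ in the following three cases.

\textbf{Case I: $p=1$, $1\le r<\infty$.} By Proposition \ref{prop:area} and Lemma \ref{lem:factor}, $f$ has an $r$-majorant $h>0$ with $\norm{h}_{L^1(\mu)}\lesssim1$ and $\norm{f/h}_{L^\infty(\ell^r)}\le1$. Then $g=(f/h)^{r-1}$ satisfies $\norm{g}_{L^\infty(\ell^{r'})}\le1$, and $\int fg\,d\omega\gtrsim1$ by Lemma \ref{lem:lower}.

\textbf{Case II: $1\le p<\infty$, $r=\infty$.} Let $f_Q=\norm{f1_{W_Q}}_{L^\infty(\omega)}$ and $a=\cA_\infty f=\sup_Qf_Q1_Q$. Then $\norm{a}_{L^p(\R^d)}\approx1$, so every $f_Q$ is finite. Partition $\{0<a<\infty\}$ into sets $E_Q\subseteq Q$ such that $a<2f_Q$ on $E_Q$. Choose $u\ge0$ which, on each cell $W_Q$, vanishes outside $\{f>f_Q/2\}$ and satisfies $\int_{W_Q}u\,d\omega=\abs{E_Q}$. Since the sets $E_Q$ are disjoint,
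\[
\int_Au\,d\omega\le\sum_{Q\colon W_Q\cap A\ne\emptyset}\abs{E_Q}\le\abs{A^*}=\mu(A).
\]
Let $g=f^{p-1}u$. If $p=1$, the last display says that $\norm{g}_{L^\infty(\ell^1)}\le1$. If $p>1$, it shows that $h^{p-1}$ is a $1$-majorant of $g$ whenever $h$ is an $\infty$-majorant of $f$, so $\norm{g}_{L^{p'}(\ell^1)}\lesssim1$ by Lemma \ref{lem:exist}. Finally,
\[
\int_Xfg\,d\omega\ge\sum_Q(f_Q/2)^p\abs{E_Q}\ge4^{-p}\int_{\R^d}a^p\,dx\gtrsim1 .
\]

\textbf{Case III: $p=r=\infty$.} Proposition \ref{prop:area} and \eqref{eq:fubini} give $\norm{g}_{L^1(\ell^1)}\approx\norm{g}_{L^1(\omega)}$ for every $g$, so classical duality applies.

Now let $1\le p,r\le\infty$ and let $f$ be arbitrary. Enumerate the cells, let $X_n$ be the union of the first $n$, and put $f_n=\min(f,n)1_{X_n}$. A multiple of $1_{X_n}$ is an $r$-majorant of $f_n$, because $\omega(X_n)<\infty$ and $\mu$ is bounded below on the sets meeting $X_n$. So $f_n\in L^p(\ell^r)$. Monotone convergence, applied through Proposition \ref{prop:area} when $p<\infty$, gives
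\[
\norm{f}_{L^p(\ell^r)}\lesssim\sup_n\norm{f_n}_{L^p(\ell^r)}\lesssim\sup_n\cN_{p,r}(f_n)\le\cN_{p,r}(f).
\]
Thus (ii) holds for all $f$. The countable subadditivity of $\cN_{p,r}$ gives (iii). In particular absolutely convergent series converge, so $L^p(\ell^r)$ is complete.

Finally, if $f\notin L^p(\ell^r)$, there are $g_n$ of unit quasi-norm in $L^{p'}(\ell^{r'})$ with $\int fg_n\,d\omega\ge2^n$. By (iii), $g=\sum_n2^{-n}g_n$ lies in $L^{p'}(\ell^{r'})$, while $\int fg\,d\omega=\infty$. Together with (ii), this identifies $L^p(\ell^r)$ as the K\"othe dual of $L^{p'}(\ell^{r'})$.
\end{proof}

\end{document}
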